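\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Noncompactness for the Curl--Yamabe Equation on $S^n$:\\
Constructions and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

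\begin{abstract}
We study the compactness problem for the conformally invariant equation
\[
\curl_g\al=\frac{n+1}2\,|\al|_g^{\frac2{n-1}}\al
\]
for $\frac{n-1}2$-forms on a closed oriented manifold of dimension
$n\equiv3\pmod 4$. Its solutions are the critical points of the curl--Sobolev
quotient. When $n=3$, a solution without zeros is a contact form together with a
compatible metric in the conformal class of $g$.

For the scalar Yamabe equation, smooth counterexamples to compactness begin in
dimension $25$. We show that the curl--Yamabe equation has no such threshold:
single-bubble blow-up occurs in every dimension $n\equiv3\pmod4$, for smooth
metrics on $S^n$ that are arbitrarily close to the round one and not locally
conformally flat. On $S^3$ the solutions concentrate at every point of a
prescribed closed nowhere dense subset of a great circle, and their energies
approach the spherical value from both sides. They are found by a
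finite-dimensional reduction, after a twist of the metric has been converted
into a potential. For $n\geq7$ the metrics are explicit and real-analytic, the
solutions form a continuous family, and the Weyl tensor is nonzero at every
blow-up point. As an application, we obtain a conformal class on $S^3$ containing
infinitely many non-isometric contact metric structures of bounded volume whose
volume measures concentrate at a point.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $n=2k-1$, where
$k$ is even. On forms of degree $k-1$, the operator $\curl_g=*_g\,d$ is formally
self-adjoint, and $\curl_{\rho^2g}=\rho^{-1}\curl_g$ for every positive function
$\rho$. Wang and Zhang \cite{WZ} attached to it the conformal invariant
\begin{equation}\label{Y}
Y_{\curl}(M,[g])=\inf J_g(\al),\qquad
J_g(\al)=\frac{\big(\int_M|\curl_g\al|_g^{\frac{2n}{n+1}}d\vol_g\big)^{\frac{n+1}n}}
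{\int_M\langle\curl_g\al,\al\rangle\, d\vol_g},
\end{equation}
where the infimum is taken over the forms for which the denominator is positive.
After a rescaling and the addition of a closed form, a critical point of $J_g$
solves the \emph{curl--Yamabe equation}
\begin{equation}\label{CY}
\curl_g\al=k\,|\al|_g^{\frac2{n-1}}\al .
\end{equation}
Both this equation and the energy
\[
\cE(\al)=\int_M|\al|_g^{\frac{2n}{n-1}}d\vol_g
\]
depend only on the conformal class of $g$. A nonzero solution satisfies
$J_g(\al)=k\,\cE(\al)^{1/n}$.

Let $g_0$ be the unit round metric on $S^n$ and let $\omega_n$ be its volume. The
sharp curl--Sobolev inequality of Wang and Zhang (see \cite[Section 1]{WZ}) says
that
\begin{equation}\label{sharp}
Y_{\curl}(S^n,[g_0])=k\,\omega_n^{1/n}.
\end{equation}
The infimum is attained by Killing forms of unit length and by their conformal
images, which we call \emph{bubbles}. It is proved in \cite{WZ} that
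$Y_{\curl}(M,[g])\leq k\,\omega_n^{1/n}$, that a minimizer exists when this
inequality is strict, and that it is strict when $n>3$ and $g$ is not locally
conformally flat. Thus the existence theory runs parallel to the work of Aubin on
the Yamabe problem.

The next issue is the structure of the whole set of solutions. For the Yamabe
equation, Schoen conjectured that the positive solutions form a compact set unless
$(M,g)$ is conformal to the round sphere. Khuri, Marques and Schoen \cite{KMS}
proved this for $n\leq24$, given the positive mass theorem. Berti and Malchiodi
\cite{BeM} found counterexamples of finite regularity, and Brendle \cite{Br} and
Brendle and Marques \cite{BM} found smooth ones for $n\geq25$. For the Dirac
operator, Isobe, Sire and Xu \cite{ISX} obtained single-bubble blow-up for metrics
of finite regularity. Wei and Xu \cite{WX} recently obtained it for smooth metrics
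in dimensions $n\geq20$, and showed that this bound is sharp for the radial
concentration that they consider.

For \eqref{CY}, compactness cannot hold without an energy bound. Indeed, the forms
$\frac j2(\cos jx_3\,dx_1-\sin jx_3\,dx_2)$, $j\in\mathbb N$, solve it on the flat
torus $(\R/2\pi\mathbb Z)^3$. The counterpart of Schoen's problem is therefore the
following.

\begin{Ques}
Let $g$ be a smooth metric that is not conformal to the round sphere. Is every set
of solutions of \eqref{CY} with bounded energy relatively compact? Is this true at
least in low dimensions?
\end{Ques}

We know of no earlier result on this question. The purpose of this paper is to
answer it in the negative in every dimension $n\equiv3\pmod4$, and to do so at the
energy of a single bubble.

\subsection{Blow-up results for the PDE problem}

We say that a sequence of solutions $\al_j$ of \eqref{CY} on $(S^n,g)$
\emph{concentrates as a single bubble at $x_*$} if there are bubbles $\beta_j$ of
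the round sphere such that
\[
\frac{|\al_j|_g}{|\beta_j|_{g_0}}\to1\ \text{ uniformly on }S^n
\qquad\text{and}\qquad
|\al_j|_g^{\frac{2n}{n-1}}d\vol_g\rightharpoonup\omega_n\,\delta_{x_*}.
\]
In that case $\cE(\al_j)\to\omega_n$, $\max|\al_j|_g\to\infty$, and no subsequence
converges in $L^{2n/(n-1)}$. Our main result concerns the lowest dimension, where
$\omega_3=2\pi^2$.

\begin{Thm}\label{main1}
Let $Z_-$ and $Z_+$ be disjoint, nonempty, closed and nowhere dense subsets of a
great circle of $S^3$. Every $C^\infty$-neighborhood of $g_0$ contains a smooth
metric $g$ with the following properties.
\begin{itemize}
\item[$(1)$] For each $x_*\in Z_-\cup Z_+$ there is a sequence of smooth, nowhere
vanishing solutions $\al_j$ of $\curl_g\al=2|\al|_g\al$ that concentrates as a
single bubble at $x_*$.
\item[$(2)$] For all $j$, we have $\cE(\al_j)<2\pi^2$ if $x_*\in Z_-$, and
$\cE(\al_j)>2\pi^2$ if $x_*\in Z_+$.
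\item[$(3)$] The metric $g$ is not locally conformally flat.
\end{itemize}
\end{Thm}

Next let $n\geq7$, so that $k\geq4$. Write the points of $\R^{2k}$ as
$(\xi,\eta)\in\R^k\times\R^k$. Given an algebraic Weyl tensor $\cW$ on $\R^k$, set
\begin{equation}\label{gW}
h_{ij}(\xi)=\sum_{a,b}\cW_{iajb}\,\xi_a\xi_b,\qquad
g_\cW=\Big(\sum_{i,j}(e^{h(\xi)})_{ij}\,d\xi_i\,d\xi_j+|d\eta|^2\Big)\Big|_{S^n}.
\end{equation}
This metric is real-analytic, and it tends to $g_0$ as $\cW\to0$.

\begin{Thm}\label{main2}
Let $n\geq7$, $n\equiv3\pmod4$ and $\cW\neq0$, and put $\Sigma=S^n\cap\{\xi=0\}$.
\begin{itemize}
\item[$(1)$] Equation \eqref{CY} on $(S^n,g_\cW)$ has a $k$-parameter family of
real-analytic, nowhere vanishing solutions, all of energy $\omega_n$.
\item[$(2)$] At each point of $\Sigma$, some sequence in this family concentrates
as a single bubble.
\item[$(3)$] The Weyl tensor of $g_\cW$ is nonzero at every point of $\Sigma$.
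\end{itemize}
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[(1)] In the Yamabe problem, the Weyl tensor vanishes at the blow-up points
in the dimensions covered by \cite{KMS}, and this is a main step in the proof of
compactness. By Theorem \ref{main2}, the corresponding statement for \eqref{CY}
fails in every dimension $n\geq7$.
\item[(2)] The metrics in Theorem \ref{main1} are not real-analytic. We do not
know whether real-analytic examples exist in dimension three.
\end{itemize}
\end{Rem}

\subsection{Geometric applications}

If $\al$ is a smooth solution of \eqref{CY} without zeros, then the metric
$\tilde g=|\al|_g^{4/(n-1)}g$ has volume $\cE(\al)$ and satisfies
\[
|\al|_{\tilde g}=1,\qquad \curl_{\tilde g}\al=k\al .
\]
For $n=3$, these identities say that $\al$ is a contact form and that $\tilde g$
is a compatible metric in the sense of Chern and Hamilton \cite{CH}. By
Theorem \ref{main1}(2), the energies $\cE(\al_j)$ are pairwise distinct along a
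subsequence. This gives the following two statements.

\begin{Cor}
There is a smooth conformal class on $S^3$, not locally conformally flat, that
contains pairwise non-isometric metrics $g_j$, each compatible with a contact
form, whose volume measures converge to $2\pi^2$ times a Dirac mass.
\end{Cor}

\begin{Cor}
There are smooth metrics $g$ on $S^3$, arbitrarily close to $g_0$, for which the
critical values of $J_g$ accumulate at $Y_{\curl}(S^3,[g_0])$ from above and from
below.
\end{Cor}

\subsection{Overview of the method}

The complement of a great $(k-1)$-sphere in $S^n$ is conformal to the product of
the hyperbolic space $\mathbb H^k$ with $S^{k-1}$. The isometries of
$\mathbb H^k$ generate a noncompact family of bubbles. We change the metric by a
unimodular automorphism of the tangent bundle that has little or no effect on
this family.

For $n\geq7$ we deform the fibers $S^{k-1}$ and keep their volume form. Every
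bubble of the family then remains an exact solution. Metrics of the form $e^h$,
with $h$ built from a Weyl tensor, are familiar from \cite{Br}.

For $n=3$ the fibers are circles, and no such deformation exists. We twist the
circle bundle instead. On invariant forms this adds a potential to the equation
and leaves the nonlinearity unchanged. We treat the potential by the reduction
scheme of Ambrosetti and Malchiodi \cite{AM99,AM}. As in the work of Isobe and Xu
\cite{IX} on the Dirac operator, the linear estimates are made uniform by
transporting each bubble to a fixed one with the conformal group.

For a bubble of scale $\lm$ centered at a point $z$ of the axis, the reduced
functional is, up to a constant and a small factor,
\[
-c_0\,\varphi(z)\lm^3+m(\lm,z)\lm^4+\text{smaller terms}.
\]
The coefficient $\varphi$ is local and can be prescribed freely. The coefficient
$m$ is created by the twist away from the axis. If $m$ has a fixed sign, then each
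small bump of $\varphi$ with the same sign produces a critical point, whose scale
is bounded by a multiple of the height of the bump. The heights may decrease as
fast as we please, so the metric is smooth. Superposing infinitely many bumps goes
back to \cite{BeM,Br}. There each bump must outweigh the others on its own, which
restricts either the regularity or the dimension. Here a single fixed term serves
as a barrier for all of them.

\subsection{Organization of the paper}

Section \ref{sec:frame} converts the twist into a potential and sets up the
reduction. Theorem \ref{main1} is proved in Section \ref{sec:three} and
Theorem \ref{main2} in Section \ref{sec:high}. The Appendix contains the linear
theory and a regularity lemma.

\section{The framework}\label{sec:frame}

\subsection{Reduction to a problem on the round sphere}

Norms, Hodge stars and integrals without a subscript refer to $g_0$. We write
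$(\cdot,\cdot)$ for the $L^2$ product, and $\|\cdot\|_s$ and $\|\cdot\|_{1,s}$ for
the norms of $L^s$ and $W^{1,s}$.

Let $S$ be a smooth automorphism of $TS^n$ with determinant $1$, and let $S^*$ be
its pointwise action on forms by pull-back. For the metric
$g=g_0(S\,\cdot,S\,\cdot)$ and every form $\beta$, we have
\begin{equation}\label{S}
|S^*\beta|_g=|\beta|,\qquad *_g\,S^*\beta=S^*(*\beta),\qquad d\vol_g=d\vol_{g_0}.
\end{equation}

From here to the end of Section \ref{sec:three}, we take $n=3$. Identify
$\R^3\cup\{\infty\}$ with $S^3\subset\C^2$ by
\[
\zeta_1=\frac{2(x_1+ix_2)}{1+|x|^2},\qquad
\zeta_2=\frac{2x_3+i(|x|^2-1)}{1+|x|^2},
\]
so that $g_0=4(1+|x|^2)^{-2}|dx|^2$, and orient it by
$dx=dx_1\wedge dx_2\wedge dx_3$. Put
\[
y=\sqrt{x_1^2+x_2^2},\qquad K=x_1\partial_2-x_2\partial_1,\qquad
\sigma=|K|=\frac{2y}{1+|x|^2}.
\]
The field $K$ is Killing, and it generates the rotations about the $x_3$-axis. A
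tensor is called \emph{invariant} if these rotations preserve it. The Hopf form
$\al_0=\operatorname{Im}(\bar\zeta_1d\zeta_1+\bar\zeta_2d\zeta_2)$ is invariant and
satisfies
\[
|\al_0|=1,\qquad \curl\al_0=2\al_0,\qquad \al_0(K)=\sigma^2 .
\]

Call $f=f(y,x_3)\in C_c^\infty(\R^3)$ \emph{admissible} if it is independent of
$y$ near the axis. For such a function, define
\begin{equation}\label{twist}
A=\Big(\int_y^\infty t\,f(t,x_3)\,dt\Big)dx_3,\qquad
SY=Y+A(Y)K,\qquad g_f=g_0(S\,\cdot,S\,\cdot).
\end{equation}
The form $A$ is smooth, invariant and compactly supported in $\R^3$, and $A(K)=0$.
Hence $\det S=1$, and $g_f$ is a smooth metric on $S^3$. We also have
\[
\Omega:=dA=f\,\iota_K\,dx .
\]

\begin{Lem}\label{lem:twist}
Let $\al$ be a smooth invariant $1$-form. Then $S^*\al$ solves \eqref{CY} for
$g_f$ if and only if
\begin{equation}\label{pot}
d\al+\al(K)\,\Omega=2|\al|*\al .
\end{equation}
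Moreover, $|S^*\al|_{g_f}=|\al|$.
\end{Lem}

\begin{proof}
For every form $\beta$ we have $S^*\beta=\beta+A\wedge\iota_K\beta$. Invariance
gives $\iota_Kd\al=-d(\al(K))$, and clearly $\iota_K\Omega=0$. Therefore
\[
d(S^*\al)=d\al+d(\al(K))\wedge A+\al(K)\,\Omega=S^*\big(d\al+\al(K)\,\Omega\big).
\]
The assertions now follow from \eqref{S}.
\end{proof}

For $P=(\lm,z)\in\cG:=(0,\infty)\times\R$, let $T_P(x)=\lm x+ze_3$. These maps
form a group of conformal diffeomorphisms of $S^3$ that preserve $K$ and the
orientation. The right-hand side of \eqref{pot} is conformally invariant. Hence
$(T_P^{-1})^*\al$ solves \eqref{pot} if and only if
\begin{equation}\label{potP}
\curl\al+V_P\al=2|\al|\al,\qquad\text{where }
V_P\al:=*\big(\al(K)\,T_P^*\Omega\big).
\end{equation}
Put $F=y^3f$ and $F_P=F\circ T_P$. Since $d\vol_{g_0}=(\sigma/y)^3dx$, we have,
off the axis,
\begin{equation}\label{V}
V_P\al=F_P\,\sigma^{-3}\,\al(K)\,K^\flat .
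\end{equation}
Thus $V_P$ is a symmetric endomorphism field. It is smooth on $S^3$ and depends
smoothly on $P$. Equation \eqref{potP} is the Euler--Lagrange equation of
\[
I_P(\al)=\frac12\int\al\wedge\big(d\al+\al(K)\,T_P^*\Omega\big)-\frac23\int|\al|^3
=\frac12(\curl\al+V_P\al,\al)-\frac23\int|\al|^3 .
\]

\subsection{Function spaces}

For $s\in\{2,4\}$, let $X_s$ be the space of invariant $1$-forms in $W^{1,s}$. Let
$Y_s$ be the space of invariant $1$-forms $h\in L^s$ with $d^*h\in L^s$, normed by
$\|h\|_s+\|d^*h\|_s$. We shall use the embeddings $X_s\subset Y_s$,
$X_4\subset C^{0,1/4}$ and $X_2\subset L^3$.

In general the sup norm of $V_P$ is unbounded as $\lm\to0$. The next lemma shows
that, as an operator from $X_s$ to $Y_s$, it is bounded uniformly in $P$.

\begin{Lem}\label{lem:V}
Every $w\in X_s$ satisfies
\begin{equation}\label{hardy}
|w(K)|\leq\sigma^2\big(|w|^2+|\nabla w|^2\big)^{1/2}\quad\text{almost everywhere},
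\end{equation}
and $d^*(V_Pw)=0$. Consequently, with $C$ independent of $f$ and $P$,
\[
\|V_Pw\|_{Y_s}\leq C\|F\|_\infty\|w\|_{1,s},\qquad
\|V_P\al_0\|_{Y_s}=\|F_P\|_s,\qquad
|(V_P\al_0,w)|\leq C\|\sigma F_P\|_2\|w\|_{1,2}.
\]
\end{Lem}

\begin{proof}
Invariance means that $(\nabla_Kw)(Y)=-w(\nabla_YK)$ for all vectors $Y$. In the
coordinates in which $g_0=dt^2+\sin^2t\,d\theta_1^2+\cos^2t\,d\theta_2^2$, we have
$K=\partial_{\theta_1}$, $\sigma=\sin t$ and $\nabla_{\partial_t}K=(\cot t)K$.
Taking $Y=\partial_t$ gives $\cos t\,|w(K)|\leq\sigma^2|\nabla w|$. We also have
$\sin t\,|w(K)|\leq\sigma^2|w|$. Adding the squares of these two inequalities
proves \eqref{hardy}.

The $3$-form $d(w(K))\wedge T_P^*\Omega$ is annihilated by $\iota_K$, so it
vanishes almost everywhere. Since $T_P^*\Omega$ is closed, this gives
$d^*(V_Pw)=0$. Finally, \eqref{V} yields $|V_Pw|=|F_P|\,\sigma^{-2}|w(K)|$ and
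$V_P\al_0=F_P\,\sigma^{-1}K^\flat$. The three estimates follow from these formulas
and \eqref{hardy}.
\end{proof}

The linearization of $\curl\al-2|\al|\al$ at $\al_0$ is
\[
Lw=\curl w-2Bw,\qquad Bw=w+\langle w,\al_0\rangle\al_0 .
\]
The vector fields $U_1=\sum_ix_i\partial_i$ and $U_2=\partial_3$ extend smoothly
to $S^3$ and generate the group of the maps $T_P$. Let $\cK$ be the span of the
Lie derivatives $\cL_{U_1}\al_0$ and $\cL_{U_2}\al_0$, and let $\Pi$ be the
$L^2$-orthogonal projection onto $\cK^\perp$. The following lemma is proved in
Appendix \ref{A-linear}.

\begin{Lem}\label{lem:linear}
The space $\cK$ has dimension two, and it is the kernel of $L$ on invariant forms.
For $s\in\{2,4\}$ and $h\in Y_s$, there is a unique $w=Gh\in X_s\cap\cK^\perp$
such that $Lw=\Pi h$. It satisfies $\|Gh\|_{1,s}\leq C\|h\|_{Y_s}$.
\end{Lem}

\subsection{The perturbation method}

\begin{Prop}\label{prop:red}
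There are constants $\delta,C>0$ with the following property. If $f$ is admissible
and $\|F\|_\infty\leq\delta$, then there is a $C^1$ map
$\cG\ni P\mapsto w_P\in X_4$ such that
\begin{equation}\label{w}
\|w_P\|_\infty\leq\tfrac12,\qquad \|w_P\|_{1,s}\leq C\|F_P\|_s\quad(s=2,4).
\end{equation}
The function $\Phi(P)=I_P(\al_0+w_P)$ is of class $C^1$ and has the following
properties.
\begin{itemize}
\item[$(1)$] With $\Gamma(P)=\frac12\int\sigma F_P$, we have
\[
\Big|\Phi(P)-\frac{2\pi^2}3-\Gamma(P)\Big|\leq
C\big(\|\sigma F_P\|_2\|F_P\|_2+\|F_P\|_2^3\big).
\]
\item[$(2)$] If $P$ is a critical point of $\Phi$, then
$\al^P=S^*(T_P^{-1})^*(\al_0+w_P)$ is a smooth, nowhere vanishing solution of
\eqref{CY} for $g_f$, and $\cE(\al^P)=3\Phi(P)$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Step 1: the auxiliary equation.}
For $|w|\leq\frac12$, write
\[
|\al_0+w|(\al_0+w)=\al_0+Bw+N(w).
\]
Then $N$ is a smooth bundle map that commutes with the rotations, and $N$ and its
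fiber derivative vanish on the zero section. Hence, on a small ball of $X_4$, the
map $N$ is of class $C^1$ into $X_4$ and satisfies
\[
\|N(w)-N(w')\|_{1,4}\leq C(\|w\|_{1,4}+\|w'\|_{1,4})\|w-w'\|_{1,4},\qquad
\|N(w)\|_{1,2}\leq C\|w\|_\infty\|w\|_{1,2}.
\]
Consider the equation
\begin{equation}\label{aux}
w=G\big(2N(w)-V_P\al_0-V_Pw\big).
\end{equation}
By Lemmas \ref{lem:V} and \ref{lem:linear}, on the ball $\|w\|_{1,4}\leq r$ the
right-hand side has Lipschitz constant at most $C(r+\delta)$. Its value at $w=0$
has norm at most $C\|F_P\|_4\leq C\delta$. We choose $r$ small and then $\delta$
small. The right-hand side is then a contraction of this ball with constant
$\frac12$, for every $P$. Its fixed point $w_P$ lies in $\cK^\perp$ and satisfies
$\|w_P\|_{1,4}\leq C\|F_P\|_4$. By the implicit function theorem, it is a $C^1$
function of $P$.

Applying the same two lemmas with $s=2$ to \eqref{aux}, we get
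\[
\|w_P\|_{1,2}\leq C(\|w_P\|_\infty+\delta)\|w_P\|_{1,2}+C\|F_P\|_2 .
\]
This proves \eqref{w} if $\delta$ is small. For $\al=\al_0+w_P$, equation
\eqref{aux} says that
\begin{equation}\label{kappa}
\kappa_P:=\curl\al+V_P\al-2|\al|\al=Lw_P+V_P\al-2N(w_P)\in\cK .
\end{equation}

\emph{Step 2: the expansion.}
Write $w=w_P$. We have $I_P(\al_0)=\frac{2\pi^2}3+\Gamma(P)$, and Taylor's formula
gives
\[
\Phi(P)=I_P(\al_0)+(V_P\al_0,w)+\tfrac12(V_Pw,w)+\tfrac12(Lw,w)+O(\|w\|_3^3).
\]
Since $(\kappa_P,w)=0$, equation \eqref{kappa} yields
\[
(Lw,w)=-(V_P\al_0,w)-(V_Pw,w)+O(\|w\|_3^3).
\]
Hence $\Phi(P)=I_P(\al_0)+\frac12(V_P\al_0,w)+O(\|w\|_3^3)$. Assertion (1) now
follows from Lemma \ref{lem:V}, \eqref{w} and the embedding $X_2\subset L^3$.

\emph{Step 3: the bifurcation equation.}
Let $\psi_t$ be the flow of $U\in\{U_1,U_2\}$, and define $P(t)$ by
$T_{P(t)}=T_P\circ\psi_t$. Conformal invariance gives
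$I_{P(t)}(\psi_t^*\al)=I_P(\al)$. Differentiating, we obtain for smooth invariant
$\al$
\[
\frac d{dt}\Big|_{t=0}I_{P(t)}(\al)=-\big(\curl\al+V_P\al-2|\al|\al,\ \cL_U\al\big).
\]
Both sides are continuous on $X_4$, so this identity holds for $\al=\al_0+w_P$.
The derivative of $w_P$ with respect to $P$ lies in $\cK^\perp$, so it is
orthogonal to $\kappa_P$. Therefore
\[
\frac d{dt}\Big|_{t=0}\Phi(P(t))=-\big(\kappa_P,\ \cL_U\al_0+\cL_Uw_P\big).
\]
At a critical point of $\Phi$, it follows that
$|(\kappa_P,\cL_{U_i}\al_0)|\leq C\delta\|\kappa_P\|_2$ for $i=1,2$. The forms
$\cL_{U_i}\al_0$ are a basis of $\cK$, so $\kappa_P=0$ if $\delta$ is small.

Thus $\al=\al_0+w_P$ solves \eqref{potP}, and $|\al|\geq\frac12$. By
Lemma \ref{lem:reg} in the Appendix, $\al$ is smooth. By Lemma \ref{lem:twist},
$\al^P$ is a smooth solution for $g_f$ without zeros, and
$\cE(\al^P)=\int|\al|^3$. Pairing \eqref{potP} with $\al$ gives
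$\Phi(P)=\frac13\int|\al|^3$, which completes the proof.
\end{proof}

\section{Twists of the circle fibers}\label{sec:three}

\subsection{Basic calculations}

We have $\sigma\circ T_P^{-1}=2\lm y/(\lm^2+|x-ze_3|^2)$. Recall also that
$d\vol_{g_0}=(\sigma/y)^3dx$, and that $T_P$ preserves the measure $y^{-3}dx$. A
change of variables therefore gives
\begin{equation}\label{cov}
\int|F_P|^s\sigma^l=\int_{\R^3}|f|^s\,y^{3s-3}
\Big(\frac{2\lm y}{\lm^2+|x-ze_3|^2}\Big)^{l+3}dx
\end{equation}
and
\begin{equation}\label{Gamma}
\Gamma(P)=8\lm^4\int_{\R^3}\frac{y^4f(x)}{(\lm^2+|x-ze_3|^2)^4}\,dx .
\end{equation}

\begin{Lem}\label{lem:norms}
Let $f_0$ be admissible, let $R>0$, and put $f=\eps f_0$. There is a constant
$C=C(f_0,R)$ such that, for small $\eps>0$, $0<\lm\leq1$ and $|z|\leq R$,
\[
\|w_P\|_\infty\leq C\eps\lm^{3/4},\qquad
\Big|\Phi(P)-\frac{2\pi^2}3-\Gamma(P)\Big|\leq C\eps^2\lm^4 .
\]
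\end{Lem}

\begin{proof}
Since $y\leq|x-ze_3|$, the integrand on the right of \eqref{cov} is at most
$C\eps^s\lm^{l+3}|x-ze_3|^{3s-6-l}$. It is supported in a fixed ball. For
$(s,l)=(4,0)$, $(2,0)$ and $(2,2)$, the exponent $3s-6-l$ equals $6$, $0$ and $-2$
respectively, so it is always larger than $-3$. Hence
\[
\|F_P\|_4\leq C\eps\lm^{3/4},\qquad \|F_P\|_2\leq C\eps\lm^{3/2},\qquad
\|\sigma F_P\|_2\leq C\eps\lm^{5/2}.
\]
Now apply Proposition \ref{prop:red}.
\end{proof}

The next two lemmas give the two competing terms of $\Gamma$. Fix a smooth
function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$.

\begin{Lem}\label{lem:local}
There are absolute constants $c_0,C_0>0$ such that, for all
$\varphi\in C_c^\infty(\R)$ and all $(\lm,z)\in\cG$,
\[
\Big|8\lm^4\int_{\R^3}\frac{y^4\chi(y)\varphi(x_3)}{(\lm^2+|x-ze_3|^2)^4}\,dx
-c_0\varphi(z)\lm^3\Big|\leq C_0\|\varphi\|_{C^2}\lm^4 .
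\]
\end{Lem}

\begin{proof}
Put $t=x_3-z$ and write
\[
\chi(y)\varphi(x_3)=\varphi(z)-(1-\chi(y))\varphi(z)+\chi(y)\varphi'(z)\,t
+\chi(y)\,O(\|\varphi\|_{C^2}t^2).
\]
By scaling, the first term contributes $c_0\varphi(z)\lm^3$, where
$c_0=8\int y^4(1+|x|^2)^{-4}dx$. The third term is odd in $t$ and contributes
nothing. The second and fourth terms contribute $O(\|\varphi\|_{C^2}\lm^4)$,
because the integrals
\[
\int_1^\infty\!\!\int_\R\frac{y^5}{(y^2+t^2)^4}\,dt\,dy=C\int_1^\infty y^{-2}dy,
\qquad
\int_0^2\!\!\int_\R\frac{y^5t^2}{(y^2+t^2)^4}\,dt\,dy=C\int_0^2dy
\]
are finite.
\end{proof}

\begin{Lem}\label{lem:barrier}
Let $Q_-,Q_+\subset\R$ be disjoint compact sets. There are an admissible function
$b$ supported away from the axis, and constants $c_1,C_1>0$ and $\lm_0\in(0,1]$,
such that
\[
m(\lm,z):=8\int_{\R^3}\frac{y^4\,b(x)}{(\lm^2+|x-ze_3|^2)^4}\,dx
\]
satisfies $3c_1\leq\mp\,m(\lm,z)\leq C_1$ for $0\leq\lm\leq\lm_0$ and $z\in Q_\pm$.
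\end{Lem}

\begin{proof}
Choose $\mu\in C_c^\infty(\R)$ with $\mu=\mp1$ on $Q_\pm$, and a nonzero,
nonnegative function $\vartheta\in C_c^\infty((1,2))$. Put
$b=\vartheta(y/r)\mu(x_3)$. Scaling about the point $ze_3$ gives
\[
r\,m(0,z)=8\int_{\R^3}\frac{y^4\vartheta(y)\,\mu(z+rx_3)}{|x|^8}\,dx .
\]
As $r\to0$, the right-hand side converges uniformly in $z$ to a positive multiple
of $\mu(z)$. Fix $r$ so small that $\mp\,m(0,z)>0$ on $Q_\pm$. Since $m$ is
continuous up to $\lm=0$, the lemma follows by compactness.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\emph{Step 1: the metric.}
The set $Z_-\cup Z_+$ is nowhere dense in the great circle. After a rotation, we
may therefore assume that this circle is the $x_3$-axis together with $\infty$,
and that $\infty\notin Z_-\cup Z_+$. We regard $Z_\pm$ as compact subsets of $\R$.
Choose disjoint compact neighborhoods $Q_\pm\subset[-R,R]$ of $Z_\pm$, and take
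$b,c_1,C_1,\lm_0$ from Lemma \ref{lem:barrier}.

We choose pairwise disjoint, nondegenerate closed intervals $J_1,J_2,\dots$ in
$(Q_-\cup Q_+)\setminus(Z_-\cup Z_+)$, in successive finite groups. The $l$-th
group is chosen so that, for every $z\in Z_\pm$, one of its intervals lies in
$Q_\pm\cap(z-\frac1l,z+\frac1l)$. This is possible because $Z_\pm$ is compact and
nowhere dense, and the intervals already chosen have positive distance from it.
Set $\varsigma_i=1$ if $J_i\subset Q_-$, and $\varsigma_i=-1$ if $J_i\subset Q_+$.

Fix $\tau>0$ such that
\begin{equation}\label{tau}
C_0\tau\leq c_1,\qquad c_0\tau\leq c_1\lm_0 .
\end{equation}
Choose $\varphi_i\in C_c^\infty(\R)$, positive in the interior of $J_i$ and zero
elsewhere, with $\|\varphi_i\|_{C^{i+2}}\leq2^{-i}\tau$. Then
$\varphi=\sum_i\varsigma_i\varphi_i$ belongs to $C_c^\infty(\R)$, and
$\|\varphi\|_{C^2}\leq\tau$. The function
\[
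f_0=b-\chi(y)\varphi(x_3)
\]
is admissible. Let $g=g_{\eps f_0}$ be the metric \eqref{twist}. As $\eps\to0$, it
converges to $g_0$ in $C^\infty$. We fix $\eps>0$ so small that $g$ lies in the
given neighborhood, that Proposition \ref{prop:red} and Lemma \ref{lem:norms}
apply, and that $C\eps\leq c_1$ for the constant $C$ of Lemma \ref{lem:norms}.

\medskip
\emph{Step 2: the critical points.}
On $(0,\lm_0]\times J_i$, consider the function
\[
\Psi_i(\lm,z)=\frac{\varsigma_i}\eps\Big(\Phi(\lm,z)-\frac{2\pi^2}3\Big).
\]
By \eqref{Gamma}, \eqref{tau} and Lemmas \ref{lem:norms}--\ref{lem:barrier},
\begin{equation}\label{two}
c_1\lm^4-c_0\varphi_i(z)\lm^3\ \leq\ \Psi_i(\lm,z)\ \leq\
(C_1+2c_1)\lm^4-c_0\varphi_i(z)\lm^3 .
\end{equation}
In particular, $\Psi_i$ extends continuously by zero to $\lm=0$.

The lower bound in \eqref{two} shows that $\Psi_i\geq0$ on the boundary of the
rectangle $[0,\lm_0]\times J_i$. Indeed, $\varphi_i$ vanishes at the endpoints of
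$J_i$, and the side $\lm=\lm_0$ is covered by \eqref{tau}. The upper bound shows
that $\Psi_i(\lm,z)<0$ if $z$ is an interior point of $J_i$ and $\lm>0$ is small.
Hence $\Psi_i$ attains a negative minimum at an interior point $P_i=(\lm_i,z_i)$,
which is a critical point of $\Phi$. The lower bound also gives
\begin{equation}\label{scale}
0<\lm_i<\frac{c_0}{c_1}\,\varphi_i(z_i)\leq\frac{c_0}{c_1}\,2^{-i}\tau .
\end{equation}

\medskip
\emph{Step 3: concentration.}
By Proposition \ref{prop:red}, the form $\al_i=\al^{P_i}$ is a smooth, nowhere
vanishing solution for $g$, and
\[
\cE(\al_i)=2\pi^2+3\eps\,\varsigma_i\Psi_i(P_i).
\]
Thus $\cE(\al_i)<2\pi^2$ if $J_i\subset Q_-$, and $\cE(\al_i)>2\pi^2$ if
$J_i\subset Q_+$.

Let $\beta_i=(T_{P_i}^{-1})^*\al_0$. By Lemma \ref{lem:twist},
Lemma \ref{lem:norms} and \eqref{scale},
\[
\frac{|\al_i|_g}{|\beta_i|}=|\al_0+w_{P_i}|\circ T_{P_i}^{-1}=1+O(\lm_i^{3/4})
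\]
uniformly on $S^3$. Consequently,
\[
|\al_i|_g^3\,d\vol_g=(1+o(1))\Big(\frac{2\lm_i}{\lm_i^2+|x-z_ie_3|^2}\Big)^3dx .
\]
Given $x_*\in Z_\pm$, there is a subsequence of intervals $J_i\subset Q_\pm$ that
converges to $x_*$. Along this subsequence, the measures above converge to
$2\pi^2\delta_{x_*}$. This proves (1) and (2).

Finally, suppose that $g$ were locally conformally flat. By Kuiper's theorem
\cite{Ku}, a closed, simply connected, locally conformally flat manifold is
conformally diffeomorphic to the round sphere. Composing with a reflection if
necessary, we may take this diffeomorphism to preserve the orientation. Then
\eqref{sharp} would give $\cE(\al)\geq2\pi^2$ for every nonzero solution $\al$.
This contradicts (2), since $Z_-\neq\emptyset$, and proves (3). \qed

\section{Deformations of the spherical fibers}\label{sec:high}

In this section $n=2k-1$, with $k\geq4$ even, and $S^n$ is oriented as the
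boundary of the unit ball of $\R^k\times\R^k$.

\subsection{Forms that are insensitive to the deformation}

On $S^n\setminus\Sigma$, consider the maps
\[
\theta(\xi,\eta)=\frac\xi{|\xi|}\in S^{k-1},\qquad \pi(\xi,\eta)=(|\xi|,\eta).
\]
The map $\pi$ takes values in an open $k$-dimensional hemisphere. The tangent
bundle is the $g_0$-orthogonal sum of $\ker d\theta$ and
$\ker d\pi=\{(v,0):v\perp\xi\}$. Let $\nu$ be the pull-back by $\theta$ of the
volume form of $S^{k-1}$. We call a smooth $(k-1)$-form $\al$ on $S^n$
\emph{split} if, on $S^n\setminus\Sigma$,
\[
\al=(u\circ\pi)\,\nu+\pi^*a
\]
for some function $u$ and some $(k-1)$-form $a$ on the hemisphere.

\begin{Lem}\label{lem:split}
If a split form $\al$ solves \eqref{CY} for $g_0$, then it solves \eqref{CY} for
$g_\cW$. Moreover, $|\al|_{g_\cW}=|\al|$ and $d\vol_{g_\cW}=d\vol_{g_0}$.
\end{Lem}

\begin{proof}
The symmetries of $\cW$ imply that the matrix $h(\xi)$ in \eqref{gW} is symmetric
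and trace-free, and that $h(\xi)\xi=0$. Hence $S(v,v')=(e^{h(\xi)/2}v,v')$ defines
an automorphism of $TS^n$, and $g_\cW=g_0(S\,\cdot,S\,\cdot)$. On
$S^n\setminus\Sigma$, this automorphism is the identity on $\ker d\theta$. It maps
$\ker d\pi$ to itself with determinant $1$. Therefore $S^*$ fixes $\nu$ and every
form pulled back by $\pi$.

Since $d\nu=0$, we have $d\al=\pi^*du\wedge\nu+\pi^*da$. It follows that
$S^*\al=\al$ and $S^*d\al=d\al$, and by continuity these identities hold on all of
$S^n$. Now \eqref{S} gives $|\al|_{g_\cW}=|\al|$, the equality of the volume
forms, and
\[
*_{g_\cW}d\al=S^*(*\,d\al)=k|\al|^{\frac2{n-1}}S^*\al
=k|\al|_{g_\cW}^{\frac2{n-1}}\al . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $E$ be the Euler vector field of $\R^{2k}$, and put
\[
\omega=d\xi_1\wedge\dots\wedge d\xi_k+d\eta_1\wedge\dots\wedge d\eta_k,\qquad
\al_0=(\iota_E\omega)|_{S^n}.
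\]
Since $k$ is even, $\omega$ is self-dual, and hence
$*(\omega|_{S^n})=(\iota_E\omega)|_{S^n}$. Together with $d\,\iota_E\omega=k\omega$,
this gives $\curl\al_0=k\al_0$. We also have $|\al_0|^2=|\xi|^2+|\eta|^2=1$. So
$\al_0$ solves \eqref{CY} for $g_0$; it is a Killing form of unit length. It is
split, because
\[
\al_0=|\xi|^k\nu+\iota_E(d\eta_1\wedge\dots\wedge d\eta_k).
\]

Take stereographic coordinates $x=(x',x'')\in\R^k\times\R^{k-1}$ with pole in
$\Sigma$, so that
\[
\xi=\frac{2x'}{1+|x|^2},\qquad \eta=\frac{(2x'',\,|x|^2-1)}{1+|x|^2}.
\]
For $\lm>0$ and $z\in\R^{k-1}$, the conformal map $T_{\lm,z}(x)=\lm x+(0,z)$
preserves the orientation. It satisfies $\theta\circ T_{\lm,z}=\theta$, and it maps
fibers of $\pi$ to fibers of $\pi$. Hence the bubbles
$\al_{\lm,z}=(T_{\lm,z}^{-1})^*\al_0$ are split. They are real-analytic and have no
zeros. By Lemma \ref{lem:split}, they solve \eqref{CY} for $g_\cW$, and
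\[
|\al_{\lm,z}|_{g_\cW}^{\frac{2n}{n-1}}\,d\vol_{g_\cW}
=\Big(\frac{2\lm}{\lm^2+|x-(0,z)|^2}\Big)^n dx .
\]
These measures are pairwise distinct and have total mass $\omega_n$. They
concentrate at $(0,z)$ as $\lm\to0$, and at the pole as $\lm\to\infty$. This proves
(1) and (2).

Near a point of $\Sigma$, complete $\xi_1,\dots,\xi_k$ to a coordinate system on
$S^n$. Then
\[
g_\cW-g_0=\sum\cW_{iajb}\,\xi_a\xi_b\,d\xi_i\,d\xi_j+O(|\xi|^4).
\]
The two metrics have the same $1$-jet at this point, and the forms $d\xi_i$ are
orthonormal there. Hence the difference of their curvature tensors at the point is
$-3\cW$, extended by zero in the directions tangent to $\Sigma$. Here we use the
sign convention in which $g_{ij}=\delta_{ij}-\frac13R_{iajb}x_ax_b+O(|x|^3)$ in
normal coordinates. This difference is trace-free, and $g_0$ has constant
curvature. So the Weyl tensor of $g_\cW$ at the point equals $-3\cW\neq0$, which
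proves (3). \qed

\begin{Rem}
The proof of (1) and (2) is unchanged if $h$ is multiplied by a smooth function of
$|\xi|$ that vanishes near $0$ and equals $1$ on an open subinterval of $(0,1)$.
The resulting smooth metric is round near $\Sigma$. It is not locally conformally
flat, because the Weyl tensor of the analytic metric $g_\cW$ is nonzero on a dense
set. Thus blow-up also occurs at points near which the metric is conformally flat.
\end{Rem}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:linear}}\label{A-linear}

The second variation at the Hopf form has been studied before; see for instance
\cite{Ri}. We give a direct proof of the statement that we need.

\medskip
\emph{The kernel.}
The forms $T_P^*\al_0$ solve $\curl\al=2|\al|\al$. Hence $\cK$ consists of
invariant elements of $\ker L$. The functions
\[
(\cL_{U_1}\al_0)(K)=2\sigma^2\,\frac{1-|x|^2}{1+|x|^2},\qquad
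(\cL_{U_2}\al_0)(K)=-\frac{4\sigma^2x_3}{1+|x|^2}
\]
are linearly independent, so $\dim\cK=2$.

Complete $e^1=\al_0$ to an oriented orthonormal coframe of Hopf forms, with
$de^1=2e^2\wedge e^3$ and its cyclic permutations. The dual fields $E_i$ are
Killing. They satisfy $[E_1,E_2]=-2E_3$ and its cyclic permutations, and
$\Delta=\sum_iE_i^2$. The field $E_1$ generates the action
$\zeta\mapsto e^{it}\zeta$.

Let $w=\sum_iw_ie^i$ be a smooth invariant solution of $Lw=0$. This equation reads
\begin{equation}\label{ker}
E_2w_3-E_3w_2=2w_1,\qquad E_1w_3=E_3w_1,\qquad E_1w_2=E_2w_1 .
\end{equation}
It also implies $d^*(Bw)=0$, that is,
\begin{equation}\label{div}
2E_1w_1+E_2w_2+E_3w_3=0 .
\end{equation}
Apply $E_1$ to \eqref{div}. The commutation relations and \eqref{ker} give
\[
0=2E_1^2w_1+E_2^2w_1+E_3^2w_1+2(E_2w_3-E_3w_2)=(\Delta+E_1^2+4)w_1 .
\]
The operator $-\Delta-E_1^2$ preserves the spherical harmonics of each degree $l$.
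It vanishes for $l=0$, equals $3+1=4$ for $l=1$, and is at least $l(l+2)\geq8$ for
$l\geq2$. So $w_1$ is the restriction of a linear function. Being invariant, it is
a combination of $\operatorname{Re}\zeta_2$ and $\operatorname{Im}\zeta_2$.

Suppose that $w_1=0$. Then \eqref{ker} and \eqref{div} give $E_1w_2=E_1w_3=0$ and
\[
\Delta w_2=-[E_2,E_3]w_3=2E_1w_3=0,\qquad
\Delta w_3=[E_2,E_3]w_2=-2E_1w_2=0 .
\]
Hence $w_2$ and $w_3$ are constant. At a point with $\zeta_1=0$, the vectors $E_2$
and $E_3$ span the plane that is rotated by the circle action, and an invariant
covector annihilates this plane. Thus $w=0$. The map $w\mapsto w_1$ is therefore
injective on the invariant kernel, and its image has dimension at most two. So the
invariant kernel is $\cK$.

\medskip
\emph{The inverse.}
The operator $L$ is not elliptic. We enlarge it to the following operator on pairs
consisting of a $1$-form and a function:
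\[
\mathcal D(w,v)=\big(Lw+B\,dv,\ d^*(Bw)\big).
\]
This operator is formally self-adjoint. It is also elliptic. Indeed, suppose that
$\varrho\neq0$, $\varrho\times w+vB\varrho=0$ and $\langle\varrho,Bw\rangle=0$.
Pairing the first equation with $\varrho$ gives $v=0$, since $B$ is positive
definite. Then $w$ is parallel to $\varrho$, and the second equation gives $w=0$.

Let $h\in L^s$ with $d^*h\in L^s$, and suppose that $(w,v)\in W^{1,s}$ solves
\begin{equation}\label{ext}
\mathcal D(w,v)=\big(h,\,-\tfrac12d^*h\big).
\end{equation}
Applying $d^*$ to the first component gives $d^*(B\,dv)=0$. Hence $v$ is constant
and $Lw=h$. Conversely, $Lw=h$ implies \eqref{ext} for every constant $v$. Taking
$h=0$, we see that $\ker\mathcal D=\ker L\oplus\R$, and that every $W^{1,s}$
element of $\ker L$ is smooth.

Now let $h\in Y_s$ be orthogonal to $\cK$. Averaging over the circle action maps
$\ker L$ to $\cK$, so $h$ is orthogonal to all of $\ker L$. Thus the right-hand
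side of \eqref{ext} is orthogonal to $\ker\mathcal D$. By the $L^s$ theory of
self-adjoint elliptic operators on closed manifolds, \eqref{ext} has a unique
solution in $W^{1,s}$ orthogonal to $\ker\mathcal D$, and its norm is at most
$C\|h\|_{Y_s}$. By uniqueness, this solution is invariant. Finally, $\Pi$ is
bounded on $Y_s$, because $\cK$ is a finite-dimensional space of smooth forms.
Applying the above to $\Pi h$ proves the lemma. \qed

\subsection{Regularity}

\begin{Lem}\label{lem:reg}
If $\al\in X_4$ solves \eqref{potP} and $|\al|\geq\frac12$, then $\al$ is smooth.
\end{Lem}

\begin{proof}
Use the Hodge decomposition $\al=dv+\gamma$, where $v\in W^{2,4}$ and
$d^*\gamma=0$. Then
\begin{equation}\label{gam}
\curl\gamma=2|\al|\al-V_P\al,\qquad d^*\gamma=0 .
\end{equation}
By Lemma \ref{lem:V} and \eqref{potP}, we have $d^*(|\al|\al)=0$. In other words,
almost everywhere,
\begin{equation}\label{v}
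a^{ij}\nabla_i\nabla_jv=-a^{ij}\nabla_i\gamma_j,\qquad
a^{ij}=g_0^{ij}+|\al|^{-2}\al^i\al^j .
\end{equation}
Suppose that $\al\in C^{l,1/4}$; this is true for $l=0$. Schauder theory for
\eqref{gam} gives $\gamma\in C^{l+1,1/4}$. Equation \eqref{v} is then uniformly
elliptic, with coefficients and right-hand side in $C^{l,1/4}$. Hence its strong
solution $v$ belongs to $C^{l+2,1/4}$, by \cite[Theorem 9.19]{GT}. So
$\al\in C^{l+1,1/4}$, and the lemma follows by induction.
\end{proof}

\end{document}
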